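\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[Rational points on $X_0(N)^*$ in squarefree level]{Rational points on $X_0(N)^*$ in squarefree level: a first case of Elkies' conjecture}
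\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_0(N)^*$ be the quotient of $X_0(N)$ by all its Atkin--Lehner involutions. A conjecture of Elkies predicts that for large $N$ its rational points are cusps or CM points. When $N$ is squarefree, this curve has a single cusp and is not expected to have a rank zero quotient, so neither Runge's method nor Mazur's applies to it. We show that both become available after a descent whenever $N$ is odd and the involutions with fixed points fail to generate the Atkin--Lehner group. By quadratic reciprocity, this happens for every product $N$ of distinct primes congruent to $1$ modulo $4$ such that $\leg{N/p}{p}=-1$ for some $p\mid N$. For all large levels of this kind, we prove that a non-cuspidal non-CM rational point must be supersingular at a prime which divides $N$ and ramifies in the field of definition of its lifts. In particular, the conjecture holds at these levels for $\Q$-curves over fields of discriminant prime to $N$, uniformly in the field.
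\end{abstract}

\maketitle

\section{Introduction}

For $N\geq 1$, the non-cuspidal points of the modular curve $X_0(N)$ correspond to pairs $(E,C_N)$ made of an elliptic curve and a cyclic subgroup of order $N$. We write $\Wcal(N)$ for the Atkin--Lehner group and $X_0(N)^*=X_0(N)/\Wcal(N)$. A rational point of $X_0(N)^*$ is \emph{exceptional} if it is neither a cusp nor a CM point. The lifts to $X_0(N)$ of an exceptional point are $\Q$-curves. They share a field of definition $K$, which is polyquadratic and which we call the \emph{field} of the point. The following problem is due to Elkies \cite{Elkies}.

\begin{conj}[Boundedness conjecture]
Only finitely many curves $X_0(N)^*$ have an exceptional rational point.
\end{conj}

The known approach to such statements has three steps. Mazur's method \cite{Mazur78} uses a rank zero quotient of the Jacobian to prove that $j(E)$ is integral. Runge's method uses two Galois orbits of cusps to bound the height of integral points. An isogeny theorem then shows that the height is too small for a curve without CM. In this way Bilu, Parent and Rebolledo \cite{BP,BPR} treated the levels $p^k$ with $k>1$. Hashimoto, Keller and Le Fourn \cite{HKL} carried out the first step for general non-squarefree levels.

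Every non-CM $\Q$-curve is isogenous to one that comes from a squarefree level \cite{Elkies}, so these levels are the heart of the conjecture. They are also the levels where the first two steps break down. The curve $X_0(N)^*$ has only one cusp, and under the Birch and Swinnerton-Dyer conjecture every simple factor of its Jacobian has positive rank \cite[\S2]{HKL}. Recent work on squarefree levels therefore goes curve by curve, through point searches \cite{AHS} or quadratic Chabauty \cite{ADK}.

In this paper we obtain a statement that is uniform in an explicit family of squarefree levels, with any number of prime factors from two on.

\begin{ithm}\label{thm1}
There is an effective absolute constant $N_0$ with the following property. Let $N\geq N_0$ be a product of distinct primes congruent to $1$ modulo $4$, such that
\[
\leg{N/p}{p}=-1\quad\text{for at least one prime } p\mid N.
\]
Let $P^*\in X_0(N)^*(\Q)$ be an exceptional point, with field $K$ and lift $(E,C_N)$. Then there is a divisor $m>1$ of $N$ such that $\sqrt m\in K$ and $E$ has potentially supersingular reduction at every prime of $K$ dividing $m$.

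For levels with two prime factors, one can take $N_0=10^{32}$.
\end{ithm}

Borrowing the classical vocabulary of Fermat's equation, we say that an exceptional point is in the \emph{second case} if some prime factor of $N$ ramifies in $K$ and is of potentially supersingular reduction, and in the \emph{first case} otherwise. Theorem \ref{thm1} rules out the first case.

\begin{cor}\label{cor1}
Let $N$ be as in Theorem \ref{thm1}, and let $(E,C_N)$ be a lift of a non-cuspidal rational point of $X_0(N)^*$. Then $E$ has CM in each of the following situations.

$(a)$ The pair $(E,C_N)$ is defined over a number field of discriminant prime to $N$.

$(b)$ The curve $E$ is not potentially supersingular at any prime dividing $N$.

$(c)$ The level $N$ has two prime factors, and $j(E)$ is not integral at some prime dividing $N$.
\end{cor}

No bound on the degree or the discriminant of the field is assumed in $(a)$. The hypothesis on $N$ in Theorem \ref{thm1} is a convenient sufficient condition for the geometric hypothesis of our general result.

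\begin{ithm}\label{thm2}
Let $N\geq N_0$ be odd and squarefree. Let $\Wcal_0(N)\subset\Wcal(N)$ be the subgroup generated by the involutions that have a fixed point on $X_0(N)(\C)$, and let $2^k$ be its index. Let $P^*\in X_0(N)^*(\Q)$ be an exceptional point, with field $K$ and lift $(E,C_N)$.

Then $K$ has a subfield of degree $2^k$ in which every ramified prime divides $N$ and is of potentially supersingular reduction for $E$. In particular, there are at least $k$ such primes.
\end{ithm}

\begin{rem}
These results fall short of the boundedness conjecture, even for the levels they concern: we do not exclude the second case. They also say nothing when $k=0$, and in particular nothing about prime levels. The obstruction in the second case is described in \S\ref{subsec:second}.
\end{rem}

Our starting observation is that for $k>0$ the curve $X_0(N)^*$ has an \'etale double cover which is again a modular curve, and that quadratic reciprocity produces such covers in abundance. In the first case, a Chevalley--Weil argument and Minkowski's theorem lift a rational point to a \emph{rational} point of the cover. The cover has two rational cusps and rank zero quotients, so we can follow the plan of \cite{BP,BPR} there.

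Two further arguments are needed to carry out that plan. The first concerns integrality at $2$. In \cite[\S5]{HKL} this is obtained from quotients of prime level through component groups, and the extension to composite level is left open because it would need the $2$-part of the generalized Ogg conjecture. We use instead rank zero newforms whose coefficient $a_2$ avoids a prescribed value (Proposition \ref{prop:rankzero}). The second concerns Runge's method. A height bound of order $N^{1/2}$ would be too weak to contradict the isogeny theorem. By using complex conjugation we obtain $N^{1/3+o(1)}$ (Theorem \ref{thm:runge}).

Among earlier results, the closest to ours are those of Momose \cite{Momose} and Arai--Momose \cite{AM}. They show that $X_0(N)/\langle w_N\rangle$ has no exceptional rational point when $N$ is composite and has a suitable prime factor. When $N$ has two prime factors, this quotient is exactly our double cover. Our morphisms to rank zero quotients are those of \cite[\S5.3]{HKL}, which generalize a construction of Momose. The local analysis behind the descent is of the kind carried out by Ozman \cite{Ozman} for twists by $w_N$.

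Section \ref{sec:overview} outlines the proof and fixes notation, and Section \ref{sec:background} recalls what we need about modular curves. The descent is in Section \ref{sec:descent}. Rank zero quotients are constructed in Section \ref{sec:rankzero} and used to prove integrality in Section \ref{sec:integrality}. Section \ref{sec:runge} contains the height bound, and Section \ref{sec:conclusion} completes the proofs.

\section{Overview of the strategy}\label{sec:overview}

\subsection{Overview}
From now on, $N>1$ is odd and squarefree. For a character $\chi\colon\Wcal(N)\to\{\pm1\}$ we write $\chi(d)=\chi(w_d)$, so that $\chi$ is a multiplicative function on the divisors of $N$.

\begin{defi}[\'Etale characters]\label{def:etale}
A character $\chi$ of $\Wcal(N)$ is \emph{\'etale} if it is nontrivial and if $\chi(d)=1$ for every $d\mid N$ such that $-d$ is a square modulo $N/d$.
\end{defi}

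By Lemma \ref{lem:fixed} below, these are the nontrivial characters of $\Wcal(N)/\Wcal_0(N)$. They correspond to the \'etale double covers $X_0(N)/\ker\chi\to X_0(N)^*$. Taking $d=N$, we see that an \'etale character satisfies
\begin{equation}\label{eq:H}
\chi\neq1\quad\text{and}\quad\chi(N)=1. \tag{$H$}
\end{equation}
Under \eqref{eq:H}, at least two primes $p\mid N$ have $\chi(p)=-1$.

\begin{defi}[Twist of a point]
Let $P\in Y_0(N)(\Qb)$ be a lift of a rational point of $X_0(N)^*$, with field of definition $K$. Assume that its stabilizer in $\Wcal(N)$ is trivial, as it is when $P$ is not a CM point. The formula $\sigma(P)=\rho_P(\sigma)P$ defines an injective homomorphism $\rho_P\colon\Gal(K/\Q)\to\Wcal(N)$. The \emph{twist} of $P$ with respect to $\chi$ is the character $\xi_{P,\chi}=\chi\circ\rho_P$.
\end{defi}

Theorems \ref{thm1} and \ref{thm2} come from two opposite constraints on the twist. The first is local.

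\begin{prop}[Descent]\label{prop:descent}
Let $\chi$ be \'etale and let $P=(E,C_N)$ be as above. If $\xi_{P,\chi}$ is ramified at a prime number $\ell$, then $\ell\mid N$ and $E$ has potentially supersingular reduction at every prime above $\ell$.
\end{prop}

The second is global.

\begin{thm}\label{thm:nontrivial}
Let $N\geq N_0$, let $\chi$ satisfy \eqref{eq:H}, and let $P$ be a lift of an exceptional point. Then $\xi_{P,\chi}\neq1$.
\end{thm}

To prove Theorem \ref{thm:nontrivial}, we assume that $\xi_{P,\chi}=1$. We show that $j(E)$ is an algebraic integer (Theorem \ref{thm:integral}), and then that its height is at most $N^{1/3+o(1)}$ (Theorem \ref{thm:runge}). On the other hand, the isogeny theorem of Gaudron and R\'emond forces this height to be at least $N^{1/2-o(1)}$.

\subsection{Notation}
\begin{itemize}
\item The letters $p,p',\ell$ denote prime numbers, and $r$ is the number of prime factors of $N$.
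\item For $d,e\mid N$ we put $d*e=de/\gcd(d,e)^2$, so that $w_dw_e=w_{d*e}$.
\item For $\tau$ in the upper half plane, $q=e^{2i\pi\tau}$ and $\Delta(\tau)=q\prod_{n\geq1}(1-q^n)^{24}$.
\item For a form $f$ of weight $k$, we put $(f|A_d)(\tau)=d^{k/2}f(d\tau)$.
\item $\Xcal_0(N)$ is the compactified coarse moduli scheme over $\Z$. For $P\in X_0(N)(K)$ and a prime $\lambda$ of $K$, the reduction of $P$ is $P_\lambda\in\Xcal_0(N)(\F_\lambda)$.
\item $h$ is the absolute logarithmic Weil height, and $h_F$ is the stable Faltings height, normalized as in \cite{GR}.
\end{itemize}

\section{Background material on modular curves}\label{sec:background}

\subsection{Atkin--Lehner involutions, degeneracy maps and cusps}
For $d\mid N$, the involution $w_d$ is given by
\[
w_d(E,C_N)=\bigl(E/C_N[d],\,(C_N+E[d])/C_N[d]\bigr).
\]
The same formula, with finite flat subgroup schemes, defines it on $\Xcal_0(N)$. For $M\mid N$ and $d\mid N/M$, let $i^{(d)}_{N,M}\colon X_0(N)\to X_0(M)$ be $w_d$ followed by the forgetful map. It is induced by $\tau\mapsto d\tau$. If $f$ is a modular form of level $M$, then
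\begin{align}
i^{(d)}_{N,M}\circ w_e&=i^{(d*e)}_{N,M}, & (f|A_d)|w_e&=f|A_{d*e} &&\text{for } e\mid N/M,\label{eq:AL1}\\
i^{(d)}_{N,M}\circ w_e&=w_e\circ i^{(d)}_{N,M}, & (f|A_d)|w_e&=(f|w_e)|A_{d} &&\text{for } e\mid M.\label{eq:AL2}
\end{align}
See \cite[Lemma 26]{AL} and \cite[\S3.3]{HKL}.

We will use the following facts on cusps in squarefree level \cite[Chapter VII]{DR}. The $2^r$ cusps are rational, they are permuted simply transitively by $\Wcal(N)$, and they define disjoint sections of the smooth locus of $\Xcal_0(N)$. The completion of $\Xcal_0(N)$ along $\infty$ is $\operatorname{Spf}\Z[[q]]$, and in this coordinate $i^{(d)}_{N,M}$ is $q\mapsto q^d$.

\begin{lem}\label{lem:split}
Let $P=(E,C_N)$ be a lift of an exceptional point with field $K$. If $j(E)$ is not integral at a prime $\lambda$ above $\ell$, then $\ell$ splits completely in $K$.
\end{lem}

\begin{proof}
The point $P_\lambda$ is the reduction of a cusp, so it is defined over $\F_\ell$. For $\sigma$ in the decomposition group of $\lambda$, the involution $\rho_P(\sigma)$ therefore fixes $P_\lambda$. As $\Wcal(N)$ acts freely on the cusps of each fiber, $\rho_P(\sigma)=1$, and so $\sigma=1$.
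\end{proof}

\subsection{Modular units}
For a nontrivial character $\chi$ of $\Wcal(N)$, define
\[
U_{N,\chi}(\tau)=\prod_{d\mid N}\Delta(d\tau)^{\chi(d)},\qquad
D_{N,\chi}=\sum_{d\mid N}\chi(d)[w_d\infty],\qquad
\nu(N,\chi)=\prod_{p\mid N}(1+\chi(p)p).
\]

\begin{lem}\label{lem:unit}
Write $U=U_{N,\chi}$ and $\nu=\nu(N,\chi)$.

$(a)$ The function $U$ belongs to $\Q(X_0(N))$ and has divisor $\nu D_{N,\chi}$. Its expansion at $\infty$ is $q^\nu(1-24q+\cdots)$, with integer coefficients.

$(b)$ Under \eqref{eq:H}, we have $\sum_{d\mid N}\chi(d)\log d=0$, and $U\circ w_e=U^{\chi(e)}$ for all $e\mid N$.

$(c)$ Under \eqref{eq:H}, if $P=(E,C_N)$ and $j(E)$ is an algebraic integer, then $U(P)$ is an algebraic unit.
\end{lem}

\begin{proof}
$(a)$ Since $\sum_d\chi(d)=0$, the function $U$ has weight $0$. It has no zero or pole outside the cusps. Its expansion is as stated because $\sum_d\chi(d)d=\nu$, and this shows that it is defined over $\Q$. By \eqref{eq:AL1} with $M=1$, the function $U'=\prod_d(\Delta|A_d)^{\chi(d)}$ satisfies $U'\circ w_e=U'^{\chi(e)}$. It is a constant multiple of $U$, which gives the divisor.

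$(b)$ The function $\sum_d\chi(d)d^s=\prod_p(1+\chi(p)p^s)$ vanishes to order at least two at $s=0$. This gives the first assertion, and hence $U'=U$.

$(c)$ The function $p^{12}\Delta(p\tau)/\Delta(\tau)$ is integral over $\Z[j(\tau)]$ \cite[Chapter 12, \S2]{Lang}. Applying $w_p$, we see that $\Delta(\tau)/\Delta(p\tau)$ is integral over $\Z[j(p\tau)]$. So its value at a point with integral $j$-invariant is a unit away from $p$. If $\chi(p)=-1$, then
\[
U(\tau)=\prod_{d\mid N/p}\bigl(\Delta(d\tau)/\Delta(pd\tau)\bigr)^{\chi(d)},
\]
so $U(P)$ is a unit away from $p$. There are at least two such primes $p$.
\end{proof}

\section{Descent along \'etale Atkin--Lehner covers}\label{sec:descent}

\subsection{Fixed points in all characteristics}
Part $(a)$ of the next lemma is classical \cite{Ogg}.

\begin{lem}\label{lem:fixed}
Let $d>1$ be a divisor of $N$.

$(a)$ The involution $w_d$ has a fixed point on $X_0(N)(\C)$ if and only if $-d$ is a square modulo $N/d$. Its fixed points are CM points.

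$(b)$ Suppose that $w_d$ fixes a point $x\in\Xcal_0(N)(\overline{\F}_\ell)$, and that $-d$ is not a square modulo $N/d$. Then $\ell\mid N/d$ and $x$ is supersingular.
\end{lem}

\begin{proof}
Let $x$ be a fixed point of $w_d$ over an algebraically closed field. It is not a cusp, so $x=(E,C_N)$. Composing $E\to E/C_N[d]$ with an isomorphism $w_dx\cong x$, we obtain an endomorphism $\alpha$ of degree $d$. It preserves $C_N[N/d]$, and $\ker\alpha^2=E[d]$. Hence $\alpha^2=d\zeta$ for an automorphism $\zeta$ of $E$, and the trace $t=\alpha+\widehat\alpha$ satisfies
\[
t^2=d(\zeta+\widehat\zeta+2)\in\{0,d,2d,3d,4d\}.
\]
As $d>1$ is odd and squarefree, either $t=0$, or $d=3$ and $t=\pm3$. The polynomial $T^2-tT+d$ thus has discriminant $-4d$ or $-d$. In particular, $\alpha\notin\Z$.

Let $p$ be a prime factor of $N/d$. If $p$ is not the characteristic, $\alpha$ acts on the group of points of $C_N[p]$, which has order $p$. If $p$ is the characteristic and $E$ is ordinary, $\alpha$ acts on the group of points of $E[p]$, which also has order $p$. In both cases $T^2-tT+d$ has a root in $\F_p$, so $-d$ is a square modulo $p$. This proves $(b)$ and all of $(a)$ except the existence of fixed points.

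Conversely, suppose that $b^2\equiv-d\pmod{N/d}$. Let $E=\C/\Z[\sqrt{-d}]$, and let $C_N$ be the sum of $\ker\sqrt{-d}$ and of the kernel of $\sqrt{-d}-b$ on $E[N/d]$. Then $(E,C_N)$ is fixed by $w_d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
Let $\lambda$ be any prime of $K$ above $\ell$. Its inertia group contains an element $\sigma$ such that $\rho_P(\sigma)=w_d$ with $\chi(d)=-1$. The points $P$ and $\sigma(P)=w_dP$ have the same reduction modulo $\lambda$, so $w_d$ fixes $P_\lambda$. As $\chi$ is \'etale, $-d$ is not a square modulo $N/d$. We conclude by Lemma \ref{lem:fixed}$(b)$.
\end{proof}

\subsection{Existence of \'etale characters}

\begin{prop}[The reciprocity character]\label{prop:recip}
Assume that all prime factors of $N$ are congruent to $1$ modulo $4$. Then the Jacobi symbol
\[
\chi_N(d)=\leg{d}{N/d}
\]
defines a character of $\Wcal(N)$. It is \'etale if $\leg{N/p}{p}=-1$ for some $p\mid N$.
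\end{prop}

\begin{proof}
By quadratic reciprocity,
\[
\prod_{p\mid d}\leg{N/p}{p}=\leg{N/d}{d}\prod_{\substack{p,p'\mid d\\ p<p'}}\leg{p}{p'}\leg{p'}{p}=\leg{N/d}{d}=\chi_N(d).
\]
So $\chi_N$ is the character with $\chi_N(p)=\leg{N/p}{p}$. Since $-1$ is a square modulo $N$, if $-d$ is a square modulo $N/d$ then so is $d$, and $\chi_N(d)=1$.
\end{proof}

\begin{exe}
For $N=pp'$ with $p\equiv p'\equiv1\pmod 4$ and $\leg{p}{p'}=-1$, the kernel of $\chi_N$ is $\langle w_N\rangle$. For $N=85$, this gives an \'etale cover of the genus $2$ curve $X_0(85)^*$ by the genus $3$ curve $X_0(85)/\langle w_{85}\rangle$.

The integer $k$ of Theorem \ref{thm2} can be arbitrarily large. Let $N=N_1\cdots N_s$, where each $N_i$ is a product of two primes as above, and where primes from different $N_i$ are quadratic residues of one another. Such levels exist by Dirichlet's theorem. The characters $d\mapsto\chi_{N_i}(\gcd(d,N_i))$ are then \'etale and independent, so $k\geq s$.
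\end{exe}

\section{Existence of rank zero quotients}\label{sec:rankzero}

We say that a weight $2$ newform $f$ of level $M\mid N$ \emph{has signs $\chi$} if $f|w_p=\chi(p)f$ for all $p\mid M$. We denote by $A_f$ the associated quotient of $J_0(M)$. By the theorem of Kolyvagin and Logach\"ev \cite{KL} (see also \cite[Corollary 14.3]{Kato}), the group $A_f(\Q)$ is finite whenever $L(f,1)\neq0$.

We find such forms with the winding element, as in \cite{Mazur77,Merel}, together with the usual estimate for the order of a cuspidal divisor. The same argument gives some control on $a_2(f)$.

\begin{prop}\label{prop:rankzero}
Let $\chi$ be a nontrivial character of $\Wcal(N)$, and assume that $N$ has a prime factor larger than $193$. For each $\epsilon\in\{\pm1\}$, there is a weight $2$ newform $f$ of level dividing $N$, with signs $\chi$, such that
\[
L(f,1)\neq0\quad\text{and}\quad a_2(f)\neq\epsilon.
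\]
\end{prop}

\begin{proof}
Let $p>193$ be a prime factor of $N$. If $\chi(p)=-1$, put $R=p$. Otherwise put $R=pp'$, where $p'\mid N$ satisfies $\chi(p')=-1$. Then $\chi(R)=-1$. We restrict $\chi$ to the divisors of $R$, and write $D=D_{R,\chi}$ and $\nu=\nu(R,\chi)$. Note that $|\nu|\geq p-1>192$.

On $X_0(R)(\C)$, consider the $1$-chain
\[
c=\sum_{d\mid R}\chi(d)\,w_d\{0,\infty\}.
\]
Its boundary is $D-w_RD=2D$. For $g\in S_2(\Gamma_0(R))$, viewed as a differential, we have
\[
\int_c g=\int_0^{i\infty}\sum_{d\mid R}\chi(d)\,g|w_d,
\]
and the form on the right lies in the $\chi$-eigenspace of $\Wcal(R)$. By \eqref{eq:AL1} and \eqref{eq:AL2}, this eigenspace is spanned by the forms $\sum_{d\mid R/M}\chi(d)f|A_d$, where $f$ runs through the newforms of level $M\mid R$ with signs $\chi$. As $R$ is odd, such a form is an eigenvector of $T_2$ with eigenvalue $a_2(f)$. Its integral from $0$ to $i\infty$ is a multiple of $L(f,1)$.

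Suppose that the proposition fails. Since $T_2$ commutes with $\Wcal(R)$, we then have
\[
\int_c T_2g=\epsilon\int_c g\qquad\text{for all } g\in S_2(\Gamma_0(R)).
\]
Now $(T_2-3)\{0,\infty\}=\{1/2,0\}$ is a closed path, because the cusps $1/2$ and $0$ are equivalent in odd level. Hence $\gamma=(T_2-3)c$ is an integral cycle, and $\int_\gamma g=(\epsilon-3)\int_cg$ for all $g$. By Abel's theorem, $2(\epsilon-3)D$ is principal. So $8D$ is principal.

Let $u\in\Q(X_0(R))$ be the function with divisor $8D$ and expansion $q^8+\cdots$. By Lemma \ref{lem:unit}$(a)$, $u^\nu=U_{R,\chi}^8$. Therefore
\[
u=q^8\Bigl(1-\frac{192}{\nu}\,q+\cdots\Bigr)\qquad\text{and}\qquad u^{|\nu|}\in\Z((q)).
\]
For large $n$, the product $u\Delta^n$ is a cusp form on $\Gamma_0(R)$ with rational coefficients. So the coefficients of $u$ have bounded denominators \cite[Theorem 3.52]{Shimura}, and Gauss's lemma gives $u\in\Z((q))$. Thus $\nu$ divides $192$, a contradiction.
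\end{proof}

\section{Mazur's method and proof of integrality}\label{sec:integrality}

Let $\chi$ satisfy \eqref{eq:H}. Let $f$ be a newform of level $M\mid N$ with signs $\chi$ and $L(f,1)\neq0$. The functional equation forces $\chi(M)=-1$. So $\chi(N/M)=-1$, and $\sum_{d\mid N/M}\chi(d)=0$. With $\pi_f\colon J_0(M)\to A_f$ the quotient map, we can therefore define a morphism over $\Q$, as in \cite[\S5.3]{HKL}, by
\[
G_f\colon X_0(N)\to A_f,\qquad x\mapsto\pi_f\Bigl(\sum_{d\mid N/M}\chi(d)\bigl[i^{(d)}_{N,M}(x)\bigr]\Bigr).
\]
By \eqref{eq:AL1} and \eqref{eq:AL2}, it satisfies
\begin{equation}\label{eq:equivariance}
G_f\circ w_e=\chi(e)\,G_f\qquad\text{for all } e\mid N.
\end{equation}

\begin{thm}\label{thm:integral}
Assume that $N$ has a prime factor larger than $193$, and let $\chi$ satisfy \eqref{eq:H}. Let $P=(E,C_N)$ be a lift of an exceptional point such that $\xi_{P,\chi}=1$. Then $j(E)$ is an algebraic integer.
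\end{thm}

\begin{proof}
Suppose that $j(E)$ is not integral at a prime $\lambda$ of $K$ above $\ell$. By Lemma \ref{lem:split}, $K_\lambda=\Q_\ell$. Replacing $P$ by another lift does not change $\rho_P$, so we may assume that $P$ reduces to $\infty$ modulo $\lambda$. Its coordinate $t=q(P)$ is then a nonzero element of $\ell\Z_\ell$.

We choose $\epsilon\in\{\pm1\}$ as follows. If $\ell=2$ and $t/2$ is a unit, we take $\epsilon\equiv t/2\pmod 4$. Otherwise we take $\epsilon=1$. Let $f=\sum a_nq^n$ be a newform given by Proposition \ref{prop:rankzero} for this $\epsilon$. Let $M$ be its level and $\Ocal$ the ring of integers of its coefficient field.

By \eqref{eq:equivariance}, $\sigma(G_f(P))=\xi_{P,\chi}(\sigma)G_f(P)=G_f(P)$ for all $\sigma\in\Gal(K/\Q)$. So $G_f(P)$ lies in the finite group $A_f(\Q)$, and its $\ell$-adic logarithm vanishes.

We compute this logarithm. The point $i^{(d)}_{N,M}(P)$ lies in the residue disk of $\infty$ on $X_0(M)$, with coordinate $t^d$. This disk is in the smooth locus, even if $\ell\mid M$, so the Abel--Jacobi map based at $\infty$ sends it to the formal group of the N\'eron model of $J_0(M)$. There the logarithm is obtained by integrating differentials term by term. Applying this to $f\,dq/q$ and to all its Galois conjugates, and dividing by $t$, we find
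\begin{equation}\label{eq:log}
\sum_{d\mid N/M}\ \sum_{n\geq1}\chi(d)\,a_n\,\frac{t^{dn-1}}{n}=0\qquad\text{in }\Ocal\otimes\Z_\ell.
\end{equation}
Here the coefficient $t^{dn-1}/n$ has valuation at least $dn-1-v_\ell(n)\geq0$.

If $\ell$ is odd, this valuation is positive unless $d=n=1$. Then \eqref{eq:log} gives $1\equiv0\pmod\ell$, which is absurd.

If $\ell=2$, write $t=2s$. Since $d$ is odd, the valuation is at least $2$ unless $d=1$ and $n\in\{1,2,4\}$. Hence
\[
1+sa_2+2s^3a_4\equiv0\pmod 4.
\]
Reducing modulo $2$ shows that $s$ is a unit and that $a_2\equiv1\pmod 2$. So $a_4=a_2^2-2\equiv1\pmod2$, and the congruence becomes $sa_2\equiv1\pmod4$, that is, $a_2\equiv\epsilon\pmod 4$. The number $(a_2-\epsilon)/4$ is thus an algebraic integer. By the Weil bound, all its conjugates have absolute value at most $(2\sqrt2+1)/4<1$. It is therefore zero, contrary to the choice of $f$.
\end{proof}

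\section{Runge's method}\label{sec:runge}

The aim of this section is the following bound.

\begin{thm}\label{thm:runge}
Let $\chi$ satisfy \eqref{eq:H}, and let $P=(E,C_N)$ be a lift of an exceptional point. Assume that $\xi_{P,\chi}=1$ and that $j(E)$ is an algebraic integer. Then, with $B=(r+1)2^r$,
\[
h(j(E))\leq 2\pi\bigl(2BN^{1/3}+4B^2\bigr)+3.
\]
\end{thm}

We fix an embedding $\Qb\subset\C$ and write $E(\C)=\C/\Lambda$. For $d\mid N$, let $\Lambda_d\supset\Lambda$ be the lattice such that $\Lambda_d/\Lambda=C_N[d]$. The elliptic curve underlying $w_dP$ is $\C/\Lambda_d$. Note that $N\geq15$ by \eqref{eq:H}.

\subsection{Short directions in an Atkin--Lehner orbit}
By a \emph{line} we mean a one-dimensional subspace $L$ of the $\Q$-vector space $\Q\Lambda$. If $v$ generates $L\cap\Lambda_d$, we put
\[
y_d(L)=\frac{\covol(\Lambda_d)}{|v|^2},\qquad\text{and}\qquad y_d=\max_Ly_d(L).
\]
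Thus $y_d\geq\sqrt3/2$ is the imaginary part of the point of the usual fundamental domain that represents $\C/\Lambda_d$. Two independent vectors $v,v'$ of $\Lambda_d$ satisfy $|v||v'|\geq\covol(\Lambda_d)$, so
\begin{equation}\label{eq:twolines}
y_d(L)\,y_d(L')\leq1\qquad\text{for } L\neq L'.
\end{equation}

Let $a(L)$ be the index of $L\cap\Lambda$ in $L\cap\Lambda_N$, which divides $N$, and put $Y(L)=a(L)\,y_1(L)$. The index of $L\cap\Lambda$ in $L\cap\Lambda_d$ is $\gcd(a(L),d)$, and $\covol(\Lambda_d)=\covol(\Lambda)/d$. Hence
\begin{equation}\label{eq:profile}
y_d(L)=\frac{Y(L)}{a(L)*d}.
\end{equation}
In particular, the function $d\mapsto y_d(L)$ has maximum $Y(L)$, attained only at $d=a(L)$.

\begin{defi}[Short lines]
A line $L$ is \emph{short} if $Y(L)>N^{1/3}$.
\end{defi}

\begin{lem}\label{lem:short}
There are at most two short lines. Moreover, for every $d\mid N$,
\[
\Bigl|\,y_d-\sum_{L\text{ short}}y_d(L)\Bigr|\leq N^{1/3}.
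\]
\end{lem}

\begin{proof}
Taking $d=a(L)$ in \eqref{eq:twolines} gives $Y(L)Y(L')\leq a(L)*a(L')$ for $L\neq L'$. For three divisors $a,a',a''$ of $N$, each prime divides either none or two of the numbers $a*a'$, $a'*a''$ and $a''*a$. So three distinct lines satisfy
\[
\bigl(Y(L)Y(L')Y(L'')\bigr)^2\leq N^2,
\]
and they cannot all be short.

Now let $L_0$ be a line with $y_d(L_0)=y_d$. By \eqref{eq:twolines}, every other line has $y_d(L)\leq1$. If $L_0$ is short, the difference to be estimated is therefore at most $1$. If it is not, then $0<y_d\leq N^{1/3}$, while the sum lies between $0$ and $2<N^{1/3}$.
\end{proof}

The contributions of two short lines to the modular unit could a priori cancel. The next lemma shows that they do not.

\begin{lem}[No cancellation]\label{lem:sign}
Under the hypotheses of Theorem \ref{thm:runge}, if $L$ and $L'$ are distinct short lines, then $\chi(a(L))=\chi(a(L'))$.
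\end{lem}

\begin{proof}
The complex conjugate of $P$ is $w_eP$ for some $e\mid N$, and $\chi(e)=1$ because $\xi_{P,\chi}=1$. The lattices attached to $\overline P$ are the $\overline{\Lambda_d}$. Those attached to $w_eP$ are the $\gcd(d,e)^{-1}\Lambda_{d*e}$, as one checks prime by prime. So there is a map $\kappa\colon z\mapsto\beta\overline z$, with $\beta\in\C^\times$, such that
\[
\kappa(\Lambda_d)=\gcd(d,e)^{-1}\Lambda_{d*e}\qquad\text{for all } d\mid N.
\]
This map permutes the lines. Since it is a similarity, $y_{d*e}(\kappa L)=y_d(L)$ for all $d$. By \eqref{eq:profile},
\[
Y(\kappa L)=Y(L)\qquad\text{and}\qquad a(\kappa L)=a(L)*e,
\]
and likewise for $L'$. By Lemma \ref{lem:short}, $\kappa$ preserves $\{L,L'\}$. If it exchanges the two lines, then $a(L')=a(L)*e$ and we are done.

Otherwise $\kappa$ fixes both lines, which forces $e=1$. Then $\kappa(\Lambda)=\Lambda$, so $|\beta|=1$ and $\kappa$ is a reflection. Its eigenlines are $L$ and $L'$, with eigenvalues $1$ and $-1$ in some order. Let $v$ and $v'$ generate $L\cap\Lambda$ and $L'\cap\Lambda$, and let $p$ be a prime factor of $N$. As $p$ is odd, the only $\kappa$-stable subgroups of order $p$ of $p^{-1}\Lambda/\Lambda$ are the two distinct subgroups generated by $v/p$ and $v'/p$. The subgroup $\Lambda_p/\Lambda$ is $\kappa$-stable, so $p$ divides exactly one of $a(L)$ and $a(L')$. Therefore $a(L)a(L')=N$, and we conclude because $\chi(N)=1$.
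\end{proof}

\subsection{Proof of Theorem \ref{thm:runge}}
Let $U=U_{N,\chi}$. By Lemma \ref{lem:unit}$(b)$ and the hypothesis $\xi_{P,\chi}=1$, the number $U(P)$ is rational. By Lemma \ref{lem:unit}$(c)$ it is a unit. Hence $|U(P)|=1$.

The function
\[
F(\tau)=-\frac1{2\pi}\log\bigl(|\Delta(\tau)|(\operatorname{Im}\tau)^6\bigr)
\]
is invariant under $\operatorname{SL}_2(\Z)$. Let $\tau$ represent $P$, so that $d\tau$ represents $\C/\Lambda_d$. Since $\sum_d\chi(d)$ and $\sum_d\chi(d)\log d$ vanish, the equality $|U(P)|=1$ reads
\begin{equation}\label{eq:uniteq}
\sum_{d\mid N}\chi(d)F(d\tau)=0.
\end{equation}
On the fundamental domain, $|q|\leq e^{-\pi\sqrt3}$, and the product expansion of $\Delta$ gives
\[
\Bigl|F(d\tau)-y_d+\frac3\pi\log y_d\Bigr|\leq0.02.
\]

Put $Y=\max_dy_d=\max_LY(L)$. We claim that
\begin{equation}\label{eq:Y}
Y\leq2BN^{1/3}+4B^2.
\end{equation}
We may assume that $Y>N^{1/3}$, so that $Y=Y(L)$ for some short line $L$. The estimate above gives $|F(d\tau)-y_d|\leq1+\log Y\leq2\sqrt Y$. By \eqref{eq:uniteq} and Lemma \ref{lem:short},
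\begin{equation}\label{eq:sumshort}
\Bigl|\sum_{L\text{ short}}\ \sum_{d\mid N}\chi(d)\,y_d(L)\Bigr|\leq2^r\bigl(N^{1/3}+2\sqrt Y\bigr).
\end{equation}
By \eqref{eq:profile}, the inner sum equals
\[
\chi(a(L))\,Y(L)\prod_{p\mid N}\Bigl(1+\frac{\chi(p)}p\Bigr),
\]
and the product is at least $\prod_{n=2}^{r+1}(1-1/n)=1/(r+1)$. By Lemma \ref{lem:sign}, the inner sums all have the same sign. The left-hand side of \eqref{eq:sumshort} is therefore at least $Y/(r+1)$, and
\[
Y\leq BN^{1/3}+2B\sqrt Y\leq BN^{1/3}+\tfrac12Y+2B^2.
\]
This proves \eqref{eq:Y}.

On the fundamental domain, $|j|\leq|q|^{-1}+2079$ \cite[Lemma 1]{BMZ}, so $\log|j(d\tau)|\leq2\pi y_d+3$. The algebraic integer $j(E)$ has all its conjugates among the $j(d\tau)$. Hence $h(j(E))\leq2\pi Y+3$, and the theorem follows from \eqref{eq:Y}. \qed

\section{Proof of the main results}\label{sec:conclusion}

\subsection{Comparison with the isogeny theorem}
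We use the theorem of Gaudron and R\'emond \cite[Th\'eor\`eme 1.4]{GR} in the form given in \cite[\S3]{BPR}.

\begin{thm}[Gaudron--R\'emond]\label{thm:GR}
Let $E$ be an elliptic curve without CM over a number field of degree $n$, with a cyclic isogeny of degree $N$ over that field. Then
\[
N\leq10^7n^2\bigl(\max(h_F(E),985)+4\log n\bigr)^2.
\]
\end{thm}

We also need the inequality $h_F(E)\leq h(j(E))/12+3$ \cite[\S2.4]{BPR}.

\begin{proof}[Proof of Theorem \ref{thm:nontrivial}]
Suppose that $\xi_{P,\chi}=1$. If $N$ is large, it has a prime factor larger than $193$, so Theorems \ref{thm:integral} and \ref{thm:runge} apply. They give
\[
h_F(E)\leq1.05\,BN^{1/3}+2.1\,B^2+4.
\]
The point $P$ is represented by a pair $(E,C_N)$ defined over $K$ \cite[VI.3.2]{DR}, and $[K:\Q]\leq2^r$. By Theorem \ref{thm:GR},
\begin{equation}\label{eq:final}
N^{1/2}\leq3163\cdot2^r\bigl(1.05\,BN^{1/3}+2.1\,B^2+985+3r\bigr).
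\end{equation}
Recall that $B=(r+1)2^r$. Since $2^r\ll_\delta N^\delta$ for every $\delta>0$, with an effective constant, \eqref{eq:final} bounds $N$ effectively.

If $r=2$, then $B=12$ and \eqref{eq:final} gives $N^{1/2}\leq1.6\cdot10^5N^{1/3}+1.7\cdot10^7$. This is false for $N\geq10^{32}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem:fixed}$(a)$, every nontrivial character of $\Wcal(N)/\Wcal_0(N)$ is \'etale, and so satisfies \eqref{eq:H}. By Theorem \ref{thm:nontrivial}, none of them is trivial on the image of $\rho_P$. Hence $\Gal(K/\Q)\to\Wcal(N)/\Wcal_0(N)$ is surjective, and it cuts out a subfield of degree $2^k$. A prime that ramifies in this subfield is ramified for some $\xi_{P,\chi}$ with $\chi$ \'etale, so Proposition \ref{prop:descent} applies to it. Finally, a polyquadratic field ramified at exactly $s$ primes, all of them odd, has degree at most $2^s$. Thus $s\geq k$.
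\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor1}]
By Proposition \ref{prop:recip}, the character $\chi_N$ is \'etale. By Theorem \ref{thm:nontrivial}, $\xi_{P,\chi_N}$ cuts out a quadratic subfield of $K$. Let $m>1$ be the product of the primes that ramify in it. By Proposition \ref{prop:descent}, these primes divide $N$ and are of potentially supersingular reduction. They are congruent to $1$ modulo $4$, so the subfield is $\Q(\sqrt m)$. This proves Theorem \ref{thm1}, and parts $(a)$ and $(b)$ of the corollary follow.

For $(c)$, write $N=pp'$, so that $\leg{p'}{p}=-1$. Suppose that $E$ has no CM and that $j(E)$ is not integral at a prime above $p$. By Lemma \ref{lem:split}, $p$ splits in $\Q(\sqrt m)$. But $p$ is ramified in that field if $m\in\{p,pp'\}$, and inert if $m=p'$.
\end{proof}

\subsection{The second case}\label{subsec:second}
For the levels of Theorem \ref{thm1}, the boundedness conjecture is now reduced to the study of the twists of $X_0(N)/\ker\chi_N$ by the fields $\Q(\sqrt m)$, where $m>1$ divides $N$. These twists can have rational points.

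\begin{exe}
Let $N=5p$ with $p\equiv1\pmod4$ and $\leg5p=\leg{-7}p=-1$. The order of discriminant $-35$ has class number $2$, and in it $5$ ramifies and $p$ splits. So there are four Heegner points of this discriminant on $X_0(N)$. Both $\Wcal(N)$ and the Galois group of the Hilbert class field $\Q(\sqrt5,\sqrt{-7})$ permute them simply transitively. They therefore define a rational CM point of $X_0(N)^*$ with nontrivial twist. By Proposition \ref{prop:descent}, the twist corresponds to $\Q(\sqrt5)$.
\end{exe}

On a nontrivial twist the two cusps are Galois conjugate, and $G_f(P)$ is a rational point of a quadratic twist of $A_f$, which need not have rank zero. For instance, if $N=pp'$ and $m=p$, then for every newform with signs $\chi_N$ the twisted $L$-function has sign $-1$. In the second case, both obstacles described in the introduction therefore reappear, and we do not know how to overcome them.

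\begin{thebibliography}{BPR13}

\bibitem[ADK26]{ADK} N.~Ad\v{z}aga, M.~Derickx and T.~Keller, \emph{Semi-stable models, local heights and quadratic Chabauty for $X_0(N)^*$}, arXiv:2609.40207.

\bibitem[AHS26]{AHS} E.~Assaf, S.~Hashimoto and A.~Shnidman, \emph{Exceptional points on Atkin--Lehner quotients}, arXiv:2609.00516.

\bibitem[AL70]{AL} A.~O.~L. Atkin and J.~Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

\bibitem[AM10]{AM} K.~Arai and F.~Momose, \emph{Rational points on $X_0^+(37M)$}, J. Number Theory \textbf{130} (2010), 2272--2282.

\bibitem[BMZ13]{BMZ} Yu.~Bilu, D.~Masser and U.~Zannier, \emph{An effective ``theorem of Andr\'e'' for CM-points on a plane curve}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), 145--152.

\bibitem[BP11]{BP} Yu.~Bilu and P.~Parent, \emph{Serre's uniformity problem in the split Cartan case}, Ann. of Math. \textbf{173} (2011), 569--584.

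\bibitem[BPR13]{BPR} Yu.~Bilu, P.~Parent and M.~Rebolledo, \emph{Rational points on $X_0^+(p^r)$}, Ann. Inst. Fourier \textbf{63} (2013), 957--984.

\bibitem[DR73]{DR} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Modular functions of one variable II, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem[Elk04]{Elkies} N.~Elkies, \emph{On elliptic $K$-curves}, Modular curves and abelian varieties, Progr. Math. \textbf{224}, Birkh\"auser, 2004, 81--91.

\bibitem[GR14]{GR} \'E.~Gaudron and G.~R\'emond, \emph{Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies}, Comment. Math. Helv. \textbf{89} (2014), 343--403.

\bibitem[HKL25]{HKL} S.~Hashimoto, T.~Keller and S.~Le Fourn, \emph{Rational points on $X_0(N)^*$ when $N$ is non-squarefree}, arXiv:2505.00680.

\bibitem[Kat04]{Kato} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

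\bibitem[KL90]{KL} V.~Kolyvagin and D.~Logach\"ev, \emph{Finiteness of the Shafarevich--Tate group and the group of rational points for some modular abelian varieties}, Leningrad Math. J. \textbf{1} (1990), 1229--1253.

\bibitem[Lan87]{Lang} S.~Lang, \emph{Elliptic functions}, second edition, Graduate Texts in Math. \textbf{112}, Springer, 1987.

\bibitem[Maz77]{Mazur77} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem[Maz78]{Mazur78} B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem[Mer96]{Merel} L.~Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

\bibitem[Mom87]{Momose} F.~Momose, \emph{Rational points on the modular curves $X_0^+(N)$}, J. Math. Soc. Japan \textbf{39} (1987), 269--286.

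\bibitem[Ogg74]{Ogg} A.~Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc. Math. France \textbf{102} (1974), 449--462.

\bibitem[Ozm12]{Ozman} E.~Ozman, \emph{Points on quadratic twists of $X_0(N)$}, Acta Arith. \textbf{152} (2012), 323--348.

\bibitem[Shi71]{Shimura} G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
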